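\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\one}{\underline{\mathbf 1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\MV}{MV}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\conv}{conv}

\title{A box theorem for volume polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that all nef classes on a projective variety, in any characteristic, or on a compact K\"ahler manifold can be replaced simultaneously by nef classes on a product of projective spaces. Up to a common factor, the replacement keeps all volumes and one prescribed mixed intersection number, and it increases no intersection number. Hence an inequality which bounds volumes and one mixed term from above holds for all volume polynomials as soon as it holds for products of linear forms. The optimal constant is the same for matrices, convex bodies, nef divisors and K\"ahler classes, and it is the value of a finite-dimensional convex program.
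\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Nef divisor classes $D_1,\ldots,D_n$ on a $d$-dimensional projective variety $X$ determine the form
\[
\vol_{X,D_1,\ldots,D_n}=(z_1D_1+\cdots+z_nD_n)^d .
\]
Limits of positive multiples of such forms, with $X$ defined over a fixed algebraically closed field $\KK$, are the \emph{volume polynomials} over $\KK$, see \cite{GS,GHMSW}. Using nef $(1,1)$-classes on compact connected K\"ahler manifolds instead, one obtains the \emph{K\"ahler volume polynomials}. Volumes of Minkowski sums of convex bodies and determinants of sums of positive semidefinite Hermitian matrices belong to both classes \cite[Propositions~2.4, 2.5 and~2.7]{HMWX}.

The basic problem in this subject is to find the inequalities satisfied by the coefficients, see the survey \cite{Huh}. Volume polynomials are Lorentzian \cite{BH}, but they obey further inequalities, such as the reverse Khovanskii--Teissier inequality \cite{LX,JL}. One would also like to know whether the valid inequalities depend on the field, and whether they change when divisors are replaced by K\"ahler classes. A simple answer in full generality is not to be expected. For convex bodies, Folkerts \cite{Folkerts} has shown that the set of volume polynomials is not semialgebraic once $n,d\geq3$, and that membership is undecidable for large $n$.

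We solve the problem for all inequalities in which the quantities bounded from above are one mixed intersection number and the volumes of arbitrarily many further classes. The solution comes from a structure theorem. For $b=(b_1,\ldots,b_m)$ write $\PP^b=\PP^{b_1}\times\cdots\times\PP^{b_m}$, and let $H_1,\ldots,H_m$ be the hyperplane classes of the factors.

\begin{theorem}\label{thm:geometric}
Let $X$ be a projective variety over an algebraically closed field, or a compact connected K\"ahler manifold, of dimension $d$. Let $\beta_1,\ldots,\beta_m$ be nef classes, and let $b_1,\ldots,b_m$ be positive integers with sum $d$ such that $N=(\beta_1^{b_1}\cdots\beta_m^{b_m})$ is positive. Then there is a map $\alpha\mapsto\bar\alpha$ from the nef cone of $X$ to the nef cone of $\PP^b$ such that
\[
(\alpha^d)=N\cdot(\bar\alpha^d)
\]
for every nef class $\alpha$, and
\[
(\alpha_1\cdots\alpha_k\,\beta_1^{a_1}\cdots\beta_m^{a_m})\ \geq\ N\cdot(\bar\alpha_1\cdots\bar\alpha_k\,H_1^{a_1}\cdots H_m^{a_m})
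\]
for all nef classes $\alpha_1,\ldots,\alpha_k$ and all $a\in\NN^m$ with $k+a_1+\cdots+a_m=d$.
\end{theorem}

The map is in general not linear, and it need not send $\beta_j$ to $H_j$. Intersection numbers on $\PP^b$ are permanents up to a constant factor. So every inequality of the above kind reduces to an inequality for permanents of non-negative matrices. In particular, such inequalities distinguish neither between fields nor between divisors and K\"ahler classes. For inequalities with two mixed terms on the small side the reduction fails (Remark~\ref{rem:sharp}), and for these we do not settle either question.

The closest earlier results concern a single class $\alpha$. The box theorem of Bollob\'as and Thomason \cite{BT} replaces one body in $\RR^d$ by a box of the same volume whose coordinate projections are no larger. Huh, Micha\l ek, Wang and Xiao \cite[Theorem~1.2]{HMWX} proved sharp correlation inequalities between the numbers $(\alpha^k\beta^a)$ for one nef class $\alpha$. These contain the Khovanskii--Teissier inequality, its reverse and the Bollob\'as--Thomason inequality, and by linear programming duality they amount to Theorem~\ref{thm:geometric} for one class at a time. The new content of our theorem is that the replacements can be chosen compatibly on the entire nef cone, so that they also control the intersections of different classes with each other.

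Several steps of the proof have precedents. The use of Yau's theorem to pass from matrices to K\"ahler classes follows \cite{Popovici,LX} and \cite[Proposition~3.1]{HMWX}, where it is combined with H\"older's inequality. Here we combine it with a convexity property of the conclusion itself. The treatment of the multiplicities $b_j$ by the truncation and polarisation operators of \cite{GS,GHMSW}, followed by a return to matrices, is taken from \cite{HMWX}. Newton--Okounkov bodies were used for the reverse Khovanskii--Teissier inequality in arbitrary characteristic by Jiang and Li \cite{JL}.

Section~\ref{sec:preliminaries} contains notation and the results we quote. In Section~\ref{sec:boxes} we prove the main theorem, first for stable polynomials, then for K\"ahler classes and polytopes, and then for varieties over any field. In Section~\ref{sec:transfer} we deduce the transfer principle for inequalities, and as an example we bound intersection numbers from below by permanents. Section~\ref{sec:matroids} records a consequence for matroids.

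\section{Preliminaries}\label{sec:preliminaries}

We write $\NN$ for the non-negative integers and use the multi-index notation $|a|$, $z^a$ and $\binom ba=\prod_j\binom{b_j}{a_j}$. Standard basis vectors are denoted by $e_i$, and $\one=(1,\ldots,1)$. The coefficient of $z^a$ in $f$ is $[z^a]f$. We write $f\succeq g$ if $f-g$ has non-negative coefficients. Varieties are integral. The mixed volume is normalised by $\MV(P,\ldots,P)=d!\vol(P)$, so that $\MV(P_1,\ldots,P_d)=[z_1\cdots z_d]\vol(\sum z_iP_i)$.

\begin{lemma}[{\cite[Lemma~2.1, Corollaries~3.10 and~3.13]{GS}, \cite[Corollary~3.3, Proposition~4.1]{GHMSW}}]\label{lem:operators}
The following operations preserve volume polynomials over $\KK$:
\begin{enumerate}
\item linear substitutions with non-negative coefficients;
\item truncation, which deletes all terms of degree greater than $\kappa$ in a variable $t$;
\item polarisation of a variable $t$ of degree at most $\kappa$, which replaces $t^k$ by $\binom\kappa k^{-1}$ times the $k$-th elementary symmetric polynomial in new variables $t_1,\ldots,t_\kappa$.
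\end{enumerate}
\end{lemma}

Setting $t_1=\cdots=t_\kappa=t$ undoes the polarisation.

\begin{lemma}\label{lem:examples}
\leavevmode
\begin{enumerate}
\item For compact convex sets $P_i\subset\RR^d$, the polynomial $\vol(\sum z_iP_i)$ is a volume polynomial over every $\KK$ and a K\"ahler volume polynomial.
\item For positive semidefinite Hermitian matrices $A_i$, the polynomial $\det(\sum z_iA_i)$ is a volume polynomial over every $\KK$.
\end{enumerate}
\end{lemma}

The first statement comes from smooth projective toric varieties \cite[Section~5.4]{FultonToric}. The second is \cite[Proposition~2.7]{HMWX}.

A real polynomial is \emph{stable} if it does not vanish when all variables have positive imaginary part. For positive definite Hermitian matrices $A_i$, the polynomial $\det(\sum z_iA_i)$ is stable with positive coefficients. The next lemma is standard, see \cite{Wagner} for the first part and \cite{Garding} for the second.

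\begin{lemma}\label{lem:stable}
Let $f$ be a homogeneous stable polynomial with non-negative coefficients.
\begin{enumerate}
\item Partial derivatives of $f$, non-negative linear substitutions in $f$, and truncations of $f$ to degree at most one in a variable are stable or zero.
\item Let $\Gamma$ be the connected component of $\{f\neq0\}$ which contains the open positive orthant. If $u_1,\ldots,u_r\in\overline\Gamma$, then $f(z_1u_1+\cdots+z_ru_r)$ has non-negative coefficients.
\end{enumerate}
\end{lemma}

\section{Boxes below volume polynomials}\label{sec:boxes}

Fix variables $x=(x_1,\ldots,x_n)$ and $y=(y_1,\ldots,y_m)$, and a vector $b$ of $m$ positive integers with $|b|=d$.

\begin{definition}\label{def:box}
Let $f(x,y)$ be a form of degree $d$ with non-negative coefficients. Its \emph{distinguished coefficients} are $[y^b]f$ and $[x_1^d]f,\ldots,[x_n^d]f$. A \emph{$b$-box} is a polynomial
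\[
g=c\prod_{j=1}^m\Big(y_j+\sum_{i=1}^n w_{ij}x_i\Big)^{b_j},\qquad c>0,\quad w_{ij}\geq0 .
\]
We say that $f$ \emph{admits a $b$-box} if $f\succeq g$ for a $b$-box $g$ with the same distinguished coefficients as $f$.
\end{definition}

This property is unchanged if $f$ or one of the variables is multiplied by a positive number. It also passes from $f'$ to $f$ whenever $f\succeq f'$ and the two have the same distinguished coefficients.

\begin{theorem}\label{thm:main}
Let $f(x,y)$ be a volume polynomial over $\KK$ or a K\"ahler volume polynomial, of degree $d$ and with $[y^b]f>0$. Then $f$ admits a $b$-box.
\end{theorem}

We begin with the behaviour of boxes under averages and limits. For a matrix $W$ with $d$ rows and non-negative entries put $p_W(z)=\prod_{k=1}^d\big(\sum_lW_{kl}z_l\big)$.

\begin{lemma}\label{lem:mean}
Let $W^1,\ldots,W^r$ be such matrices of the same size, and let $\theta_1,\ldots,\theta_r$ be positive numbers with sum one. Define $\overline W_{kl}=\prod_s(W^s_{kl})^{\theta_s}$. Then
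\[
\sum_s\theta_s\,p_{W^s}\succeq p_{\overline W}
\qquad\text{and}\qquad
[z_l^d]p_{\overline W}=\prod_s\big([z_l^d]p_{W^s}\big)^{\theta_s}\quad\text{for all }l .
\]
\end{lemma}
\begin{proof}
Each coefficient of $p_W$ is a sum of products $W_{1l_1}\cdots W_{dl_d}$. Apply the weighted inequality between the arithmetic and the geometric mean to each of these products. The coefficient of $z_l^d$ is a single product, which gives the second claim.
\end{proof}

\begin{lemma}\label{lem:convex}
\leavevmode
\begin{enumerate}
\item Let $f$ be a limit of polynomials admitting a $b$-box. If $[y^b]f>0$, then $f$ admits a $b$-box.
\item The polynomials which have prescribed distinguished coefficients and admit a $b$-box form a closed convex set.
\end{enumerate}
\end{lemma}
\begin{proof}
For a box $g$ as in Definition~\ref{def:box} we have $[x_iy^{b-e_j}]g=c\,b_jw_{ij}$. Suppose that $f_s\to f$, and choose a box for each $f_s$. The constants $c$ of these boxes converge to $[y^b]f>0$, so their parameters $w_{ij}$ are bounded. A subsequence of the boxes therefore converges to a box for $f$. This proves (1) and the closedness in (2).

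For the convexity, let $f_1,f_2$ have the same distinguished coefficients, and choose boxes $c\,p_{W^1}$ and $c\,p_{W^2}$ for them, with the factors listed in the same order. Then $c\,p_{\overline W}$ is again a $b$-box. By Lemma~\ref{lem:mean} it has the prescribed distinguished coefficients, and $\theta_1f_1+\theta_2f_2\succeq c\,p_{\overline W}$.
\end{proof}

The next proposition treats the case $m=d$ and $b=\one$ for stable polynomials. For a determinant in which the matrices belonging to the variables $y_j$ have rank one, the argument is the Cholesky decomposition.

\begin{proposition}\label{prop:stable}
Let $f(x,y_1,\ldots,y_d)$ be a stable form of degree $d$ with non-negative coefficients and $[y_1\cdots y_d]f>0$. Then $f$ admits a $\one$-box.
\end{proposition}
\begin{proof}
We use induction on $d$. For $d=1$ the polynomial $f$ is itself a box. Let $d\geq2$. Truncation to degree at most one in $y_1$ preserves stability and the distinguished coefficients, so we may assume that $f$ has degree one in $y_1$. Then $h=\partial_{y_1}f$ is a stable form of degree $d-1$ in $x,y_2,\ldots,y_d$, and $[y_2\cdots y_d]h=[y_1\cdots y_d]f$.

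Let $u_i$ be the basis vector belonging to $x_i$, and let $v_j$ be the one belonging to $y_j$. We may assume that $f(u_i)>0$ and $h(u_i)>0$ for all $i$. Indeed, adding $\varepsilon(x_1+\cdots+x_n)$ to every variable achieves this without affecting the other assumptions, and Lemma~\ref{lem:convex}(1) allows us to let $\varepsilon$ tend to zero afterwards. Put
\[
w_i=\frac{f(u_i)}{h(u_i)},\qquad \ell=\sum_iw_ix_i .
\]
Since $f$ has degree one in $y_1$,
\begin{equation}\label{eq:schur}
f=(y_1+\ell)\,h+f\Big(\sum_ix_i(u_i-w_iv_1)+\sum_{j\geq2}y_jv_j\Big).
\end{equation}
Let $\Gamma$ be as in Lemma~\ref{lem:stable}. We have $u_i\in\Gamma$, because $u_i\in\overline\Gamma$ and $f(u_i)>0$. Moreover $f(u_i-tv_1)=(w_i-t)h(u_i)$ is positive for $0\leq t<w_i$. Hence $u_i-w_iv_1\in\overline\Gamma$, and the last summand of \eqref{eq:schur} has non-negative coefficients.

By induction $h$ admits a $\one$-box $g$. It follows that $f\succeq(y_1+\ell)g$. This box has the same coefficient of $y_1\cdots y_d$ as $f$, and its coefficient of $x_i^d$ is $w_ih(u_i)=f(u_i)$.
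\end{proof}

\begin{proposition}\label{prop:kahler}
Fix $b$. Suppose that $\det(\sum x_iA_i+\sum y_jB_j)$ admits a $b$-box for all positive definite Hermitian $d\times d$ matrices $A_i,B_j$. Then every K\"ahler volume polynomial $f$ with $[y^b]f>0$ admits a $b$-box.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:convex}(1) we may assume that $f=(\sum x_i\alpha_i+\sum y_j\beta_j)^d$ for K\"ahler classes $\alpha_i,\beta_j$ on a compact connected manifold $X$. Choose K\"ahler forms $\eta_j\in\beta_j$, and consider the volume form of total mass one
\[
\mu=\frac{\eta_1^{b_1}\wedge\cdots\wedge\eta_m^{b_m}}{(\beta_1^{b_1}\cdots\beta_m^{b_m})}.
\]
By Yau's theorem \cite{Yau} there are K\"ahler forms $\omega_i\in\alpha_i$ with $\omega_i^d=(\alpha_i^d)\,\mu$. For $p\in X$ define a polynomial $f_p$ by
\[
\Big(\sum_ix_i\omega_i+\sum_jy_j\eta_j\Big)^d\Big|_p=f_p(x,y)\,\mu|_p .
\]
In local coordinates $f_p$ is a positive multiple of a determinant as in the hypothesis, so it admits a $b$-box. By the choice of $\mu$ and of the $\omega_i$, it has the same distinguished coefficients as $f$. Thus all $f_p$ lie in one of the closed convex sets of Lemma~\ref{lem:convex}(2), and so does $f=\int_Xf_p\,\mu$.
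\end{proof}

Propositions~\ref{prop:stable} and~\ref{prop:kahler} prove Theorem~\ref{thm:main} for K\"ahler volume polynomials when $b=\one$. By Lemma~\ref{lem:examples} this includes volume polynomials of polytopes, and through them we reach arbitrary fields.

Let $X$ be a projective variety of dimension $d$ over $\KK$, let $p$ be a smooth point, and let $t_1,\ldots,t_d$ be a regular system of parameters at $p$. After a local trivialisation, a non-zero section $s$ of a line bundle $L$ expands as a power series in $t$. We denote by $\nu(s)\in\NN^d$ the lexicographically smallest exponent in this series, and by $\nu(L)$ the finite set of all values $\nu(s)$ with $0\neq s\in H^0(X,L)$. The next lemma is a mixed form of the comparison between degrees and volumes in \cite{KK,LM}, see also \cite{Wilms}. We include a proof which works in every characteristic.

\begin{lemma}\label{lem:bernstein}
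Let $L_1,\ldots,L_d$ be globally generated line bundles on $X$, and let $S_j\subset\nu(L_j)$ be non-empty subsets. Then
\[
(L_1\cdots L_d)\geq\MV(\conv S_1,\ldots,\conv S_d).
\]
\end{lemma}
\begin{proof}
Let $M$ be the mixed volume on the right. We may assume that $M>0$. Choose an affine neighbourhood $U$ of $p$ on which the $L_j$ are trivial, such that $t\colon U\to\Aff^d$ is \'etale and $t^{-1}(0)=\{p\}$. For $a\in S_j$ choose a section $s_{j,a}$ of $L_j$ whose lexicographically smallest term is $t^a$.

Take an integer $R$ larger than $|a|$ for all $a\in\bigcup S_j$, and put $\lambda=(R^{d-1},\ldots,R,1)$. If $a\in S_j$ and $a'\in\NN^d$ is lexicographically larger than $a$, then $\langle\lambda,a'\rangle>\langle\lambda,a\rangle$. Let $T=(\KK^*)^d$ and consider
\[
\mathcal U=\{(q,z,\tau)\in U\times T\times\Aff^1 : t_k(q)=\tau^{\lambda_k}z_k\text{ for all }k\}.
\]
This scheme is \'etale over $T\times\Aff^1$, hence smooth of dimension $d+1$. Its fibre over $\tau=0$ is $T$, and every other fibre is isomorphic to $U\setminus\{t_1\cdots t_d=0\}$. The ideal of $p$ in $\mathcal O(U)$ is generated by $t_1,\ldots,t_d$. So a Taylor expansion of sufficiently high order shows that $\tau^{-\langle\lambda,a\rangle}s_{j,a}$ is regular on $\mathcal U$ and restricts to $z^a$ on the central fibre. For general constants $c_{j,a}\in\KK$ put
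\[
F_j=\sum_{a\in S_j}c_{j,a}\,\tau^{-\langle\lambda,a\rangle}s_{j,a},
\]
and let $Z\subset\mathcal U$ be the zero scheme of $F_1,\ldots,F_d$. By Bernstein's theorem, which holds over $\KK$ when solutions are counted with multiplicity, the central fibre of $Z$ is finite of length $M$, see \cite[Section~5.5]{FultonToric}.

Let $Z'\subset Z$ be the open set where $Z\to\Aff^1$ is quasi-finite. It contains the central fibre. It is a local complete intersection curve, hence Cohen--Macaulay and flat over $\Aff^1$. By Zariski's main theorem it is a dense open subscheme of a finite flat $\Aff^1$-scheme. Therefore its general fibre has length at least $M$.

For fixed $\tau\neq0$ the function $F_j$ comes from a global section of $L_j$. We have thus found a section of $L_1\oplus\cdots\oplus L_d$ which has isolated zeros of total multiplicity at least $M$ in the smooth locus of $X$. As this bundle is globally generated, the rest of the zero scheme contributes non-negatively to the degree $(L_1\cdots L_d)$ of its top Chern class \cite[Theorem~12.1]{Fulton}.
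\end{proof}

\begin{proposition}\label{prop:squarefree}
Every volume polynomial $f(x,y_1,\ldots,y_d)$ of degree $d$ over $\KK$ with $[y_1\cdots y_d]f>0$ admits a $\one$-box.
\end{proposition}
\begin{proof}
We may assume that $d\geq2$ and, after a field extension, that $\KK$ is uncountable. Nef classes are limits of ample $\QQ$-divisors. So by Lemma~\ref{lem:convex}(1) and a rescaling of the variables we may assume that $f=(\sum x_i\alpha_i+\sum y_j\beta_j)^d$ for very ample divisors $\alpha_i,\beta_j$ on a projective variety $X$. Put $N=(\beta_1\cdots\beta_d)$.

Choose general members $Y_j\in|\beta_j|$. By Bertini's theorems, $Y_1\cap\cdots\cap Y_k$ is integral for $k<d$, and there is a smooth point $p$ of $X$ at which local equations $t_1,\ldots,t_d$ of $Y_1,\ldots,Y_d$ form a regular system of parameters. Let $\nu$ be the associated valuation. The polytopes $P_{i,r}=\frac1r\conv\nu(r\alpha_i)$ increase as $r$ runs through the factorials, and the closure of their union is the Newton--Okounkov body of $\alpha_i$. By \cite[Theorem~A]{LM},
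\begin{equation}\label{eq:volumes}
d!\vol(P_{i,r})\longrightarrow(\alpha_i^d).
\end{equation}

For $j<d$ the set $\nu(\beta_j)$ contains $0$ and $e_j$. To treat $\beta_d$, consider the integral curve $C=Y_1\cap\cdots\cap Y_{d-1}$, which has degree $N$ with respect to $\beta_d$. The restrictions to $C$ of the sections of $r\beta_d$ form a space of dimension $rN+O(1)$. This dimension equals the number of different orders of vanishing at $p$ among the non-zero restrictions, and these orders are at most $rN$. Hence $\nu(r\beta_d)$ contains $0$ and a point $q_re_d$ with
\begin{equation}\label{eq:length}
q_r/r\longrightarrow N .
\end{equation}

Applying Lemma~\ref{lem:bernstein} to each coefficient of $f$ gives $f\succeq f_r$, where
\[
f_r=d!\vol\Big(\sum_ix_iP_{i,r}+\sum_{j<d}y_j[0,e_j]+y_d\,\tfrac{q_r}{r}[0,e_d]\Big).
\]
For large $r$ the polynomial $f_r$ admits a $\one$-box, by Lemma~\ref{lem:examples}(1) and Propositions~\ref{prop:stable} and~\ref{prop:kahler}. Since $f\succeq f_r\succeq0$, a subsequence converges to some $f_\infty$ with $f\succeq f_\infty$. By \eqref{eq:volumes} and \eqref{eq:length} we have $[x_i^d]f_\infty=(\alpha_i^d)$ and $[y_1\cdots y_d]f_\infty=d!\,N$. These are the distinguished coefficients of $f$. By Lemma~\ref{lem:convex}(1) the polynomial $f_\infty$ admits a $\one$-box, and hence so does $f$.
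\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be a volume polynomial over $\KK$ with $c=[y^b]f>0$. Let $f'$ be its truncation to degree at most $b_j$ in each $y_j$. Polarise each $y_j$ in $f'$ into $b_j$ variables $y_{j,1},\ldots,y_{j,b_j}$, and call the result $F$. By Lemma~\ref{lem:operators} this is a volume polynomial over $\KK$. The product of all $d$ variables $y_{j,k}$ has coefficient $c$ in $F$, and $[x_i^d]F=[x_i^d]f$. We apply Proposition~\ref{prop:squarefree} to $F$ and then substitute $y_{j,k}=y_j$. This gives linear forms $\ell_{j,k}(x)$ with non-negative coefficients such that
\[
f\succeq f'\succeq c\prod_{j=1}^m\prod_{k=1}^{b_j}\big(y_j+\ell_{j,k}(x)\big),
\]
and the product has the same distinguished coefficients as $f$.

Write this product as $c\,p_W$. Permuting the rows of $W$ which belong to the same $j$ does not change $p_W$. Apply Lemma~\ref{lem:mean}, with equal weights, to all matrices obtained by such permutations. In their geometric mean $\overline W$ the rows belonging to the same $j$ coincide. So $c\,p_{\overline W}$ is a $b$-box with $c\,p_W\succeq c\,p_{\overline W}$, and the distinguished coefficients are unchanged. This proves the theorem over $\KK$.

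By Lemma~\ref{lem:examples}(2) the hypothesis of Proposition~\ref{prop:kahler} now holds for every $b$. The K\"ahler case follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geometric}]
We look for classes $\bar\alpha=\sum_jw_j(\alpha)H_j$ with
\[
0\leq w_j(\alpha)\leq(\alpha\,\beta^{b-e_j})/N .
\]
The possible choices, for all nef classes $\alpha$ at once, form a product of compact intervals. Each condition in the theorem is closed and involves finitely many classes. By Tychonoff's theorem it is enough to satisfy all conditions which involve a given finite collection $\alpha_1,\ldots,\alpha_n$.

Apply Theorem~\ref{thm:main} to $f=(\sum x_i\alpha_i+\sum y_j\beta_j)^d$, and put $w_j(\alpha_i)=w_{ij}$. We have $[y^b]f=N\,d!/(b_1!\cdots b_m!)$, so the box is
\[
N\cdot\Big(\sum_ix_i\bar\alpha_i+\sum_jy_jH_j\Big)^d .
\]
Comparing coefficients gives the required equalities and inequalities. The upper bound on $w_j(\alpha_i)=(\bar\alpha_iH^{b-e_j})$ is one of them.
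\end{proof}

\section{A transfer principle for inequalities}\label{sec:transfer}

We keep the notation of Section~\ref{sec:boxes}. Let $\Phi$ be a real function on the forms $f$ of degree $d$ with non-negative coefficients and $[y^b]f>0$. We call $\Phi$ \emph{admissible} if it is non-decreasing in each coefficient which is not distinguished. It may depend on the distinguished coefficients in any way.

\begin{theorem}\label{thm:transfer}
Let $\Phi$ be admissible. The infimum of $\Phi$ is the same on each of the following classes, where we allow positive multiples and require $[y^b]f>0$:
\begin{enumerate}
\item $b$-boxes;
\item determinants $\det(\sum x_iA_i+\sum y_jB_j)$ with positive semidefinite real symmetric matrices;
\item such determinants with positive semidefinite Hermitian matrices;
\item volume polynomials of compact convex sets in $\RR^d$;
\item volume polynomials over any given algebraically closed field;
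\item K\"ahler volume polynomials.
\end{enumerate}
In particular, an inequality $\Phi\geq0$ holds on one of these classes if and only if it holds on all of them.
\end{theorem}
\begin{proof}
Up to a positive factor, a $b$-box is realised by diagonal matrices, by axis-parallel boxes in $\RR^d$, and by nef classes on $\PP^b$. So (1) is contained in every other class. Conversely, each polynomial $f$ in one of the classes admits a $b$-box $g$, by Theorem~\ref{thm:main} and Lemma~\ref{lem:examples}. Then $\Phi(f)\geq\Phi(g)$, since $\Phi$ is admissible.
\end{proof}

The same argument settles the realisation problem in which the distinguished coefficients are prescribed and the others are bounded from above.

\begin{corollary}\label{cor:realisation}
Let $u(x,y)$ be a form of degree $d$ with non-negative coefficients and $[y^b]u>0$, and fix one of the classes in Theorem~\ref{thm:transfer}. This class contains a polynomial $f$ with $u\succeq f$ and the same distinguished coefficients as $u$ if and only if $u$ admits a $b$-box. The set of such forms $u$ is semialgebraic, and its slices with fixed distinguished coefficients are convex.
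\end{corollary}
\begin{proof}
A box for $f$ is a box for $u$, and a box for $u$ is a possible choice of $f$. The last assertions follow from the Tarski--Seidenberg theorem and from Lemma~\ref{lem:convex}.
\end{proof}

\begin{corollary}\label{cor:program}
Let $z^{\gamma_1},\ldots,z^{\gamma_s}$ be monomials of degree $d$ in $z=(x,y)$, and let $r_1,\ldots,r_s>0$. On each class in Theorem~\ref{thm:transfer}, the infimum of $\prod_l([z^{\gamma_l}]f)^{r_l}$ over all $f$ with distinguished coefficients equal to one is
\[
\inf\Big\{\prod_l\Big([z^{\gamma_l}]\prod_j\big(y_j+\textstyle\sum_i\exp(\xi_{ij})\,x_i\big)^{b_j}\Big)^{r_l}\ :\ \xi\in\RR^{n\times m},\ \textstyle\sum_jb_j\xi_{ij}=0\text{ for all }i\Big\}.
\]
The function to be minimised is identically zero or logarithmically convex.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main} it suffices to minimise over the $b$-boxes with distinguished coefficients equal to one. These are the boxes in the formula. Their coefficients are sums of exponentials of linear functions of $\xi$.
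\end{proof}

For $n=1$ we recover the main theorem of \cite{HMWX}.

\begin{corollary}[{\cite[Theorem~1.2]{HMWX}}]\label{cor:HMWX}
Let $f(x_1,y)$ be as in Theorem~\ref{thm:main}, and let $a^1,\ldots,a^s\in\NN^m$ satisfy $a^l\leq b$ and $\sum_la^l=rb$. Then
\[
\prod_l[x_1^{d-|a^l|}y^{a^l}]f\ \geq\ \prod_l\binom b{a^l}\cdot\big([y^b]f\big)^r\big([x_1^d]f\big)^{s-r}.
\]
\end{corollary}
\begin{proof}
For a box $c\prod_j(y_j+w_jx_1)^{b_j}$ both sides equal $c^sw^{(s-r)b}\prod_l\binom b{a^l}$.
\end{proof}

With several variables $x_i$ one obtains, for instance, an inequality in the shape of a Laplace expansion. For $I\subset\{1,\ldots,d\}$ we write $y^I=\prod_{j\in I}y_j$.

\begin{corollary}\label{cor:laplace}
Let $f(x,y_1,\ldots,y_d)$ be a form of degree $d$ which is a volume polynomial over $\KK$, a K\"ahler volume polynomial, or stable with non-negative coefficients. Assume that its distinguished coefficients for $b=\one$ are positive. Then for every $k\in\NN^n$ with $|k|=d$ we have
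\[
[x^k]f\ \geq\ [y_1\cdots y_d]f\cdot\sum_{(I_1,\ldots,I_n)}\ \prod_{i=1}^n\frac{[x_i^d]f}{[x_i^{d-k_i}y^{I_i}]f},
\]
where the sum runs over the ordered partitions of $\{1,\ldots,d\}$ with $|I_i|=k_i$. Equality holds if $f$ is a box.
\end{corollary}
\begin{proof}
Let $g$ be a $\one$-box for $f$, with parameters $c$ and $w_{ij}$. All $w_{ij}$ are positive, since $c\prod_jw_{ij}=[x_i^d]f>0$. For $g$ the $i$-th quotient equals $\prod_{j\in I_i}w_{ij}$, so the two sides agree. Passing from $g$ to $f$ can only increase the left side and the denominators.
\end{proof}

For $k=\one$ this says that big and nef classes $\alpha_1,\ldots,\alpha_d$ and nef classes $\beta_1,\ldots,\beta_d$ with $(\beta_1\cdots\beta_d)>0$ satisfy
\begin{equation}\label{eq:permanent}
(\alpha_1\cdots\alpha_d)\ \geq\ (\beta_1\cdots\beta_d)\cdot\per\left(\frac{(\alpha_i^d)}{d\,(\alpha_i^{d-1}\beta_j)}\right)_{1\leq i,j\leq d}.
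\end{equation}
For divisors, Siu's bigness criterion gives the same bound with any single term of the permanent in place of the sum of all $d!$ terms. For convex bodies $K_1,\ldots,K_d\subset\RR^d$ with non-empty interior, and with the coordinate segments in the role of the $\beta_j$, we get
\[
\MV(K_1,\ldots,K_d)\ \geq\ \per\left(\frac{\vol_d(K_i)}{\vol_{d-1}(\pi_jK_i)}\right)_{1\leq i,j\leq d},
\]
where $\pi_j$ forgets the $j$-th coordinate. So a mixed volume is at least the permanent of the mean lengths of the axis-parallel chords.

\begin{remark}\label{rem:auxiliary}
Differential operators given by co-volume polynomials preserve volume polynomials over $\KK$ \cite{GS,GHMSW}. On projective varieties all the above statements therefore remain true when a fixed co-volume polynomial in nef divisors, for example a product of nef divisors, is inserted into every intersection number.
\end{remark}

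\begin{remark}\label{rem:sharp}
One cannot prescribe two mixed coefficients. Write $p_{ij}=[y_iy_j]f$ for a quadratic form $f(y_1,\ldots,y_4)$. If $f=(\sum u_iy_i)(\sum v_iy_i)$ with $u_i,v_i\geq0$, then
\[
p_{12}p_{34}\leq p_{13}p_{24}+p_{14}p_{23},
\]
because each of the four monomials in $u,v$ on the left also occurs on the right. Now take $f=\det(\sum y_ja_ja_j^{T})$ for the vectors $a_1,\ldots,a_4=(1,0),(0,1),(1,1),(1,-1)$. Then the left side is $4$ and the right side is $2$.

Theorem~\ref{thm:main} also does not extend to Lorentzian polynomials. By Corollary~\ref{cor:HMWX} it implies the reverse Khovanskii--Teissier inequality, which fails for a Lorentzian cubic \cite[footnote~15]{BH}.
\end{remark}

\section{Boxes in matroid theory}\label{sec:matroids}

Let $M$ be a matroid of rank $d$ on a finite set $E$, and let $B_M(z)=\sum_Bz^B$ be the generating polynomial of its bases. If $M$ is realisable over some field, then $B_M$ is a volume polynomial, see \cite[Section~5]{GS}. One says that $M$ has the \emph{half-plane property} if $B_M$ is stable. This second class contains non-realisable matroids such as the V\'amos matroid \cite{WW}.

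Given $d$ weightings $u^1,\ldots,u^d\in\RR_{>0}^E$, the sum
\[
R_M(u^1,\ldots,u^d)=\sum_{(g_1,\ldots,g_d)}u^1_{g_1}\cdots u^d_{g_d}
\]
over all ordered bases is a weighted count of rainbow bases. The box theorem bounds it from below by quantities which involve only one weighting at a time.

\begin{corollary}\label{cor:matroid}
Suppose that $M$ is realisable over some field or has the half-plane property. Then for every basis $\{g_1,\ldots,g_d\}$ of $M$ we have
\[
R_M(u^1,\ldots,u^d)\ \geq\ \per\left(\frac{B_M(u^i)}{\partial_{g_j}B_M(u^i)}\right)_{1\leq i,j\leq d}.
\]
Equality holds for direct sums of matroids of rank one.
\end{corollary}
\begin{proof}
Put $f(x,y)=B_M\big(\sum_ix_iu^i+\sum_jy_je_{g_j}\big)$. By Lemmas~\ref{lem:operators} and~\ref{lem:stable} this is a volume polynomial or a stable polynomial. Its coefficients satisfy
\[
[y_1\cdots y_d]f=1,\qquad [x_i^d]f=B_M(u^i),\qquad [x_i^{d-1}y_j]f=\partial_{g_j}B_M(u^i),
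\]
and $[x_1\cdots x_d]f=R_M(u^1,\ldots,u^d)$. The inequality is therefore Corollary~\ref{cor:laplace} for $k=\one$. If $M$ is a direct sum of matroids of rank one, then $f$ is a box.
\end{proof}

For a connected graph, the entries of this matrix are the effective conductances between the ends of the edges of a fixed spanning tree, computed in the $d$ electrical networks $u^1,\ldots,u^d$.

For a single weighting, Corollary~\ref{cor:HMWX} gives the negative correlation inequalities of \cite{HMWX} for realisable matroids. They are conjectured there for all matroids. Our method needs a variety or a stable polynomial, and it does not decide that conjecture.

\end{document}
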